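\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\vspace{2ex}}

\begin{document}

\centerline{\LARGE\bf Trapping of passive tracers}
\medskip
\centerline{\LARGE\bf in steady compressible Gaussian flows}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.}
We consider a time independent velocity field made up of a bounded deterministic current and a stationary Gaussian fluctuation. Under a lower bound on the potential part of the spectrum and a power law decay of correlations, we prove that in the plane almost surely \emph{every} trajectory is bounded, however strong the current and however weak the compressibility. If the decay is integrable, the probability that some trajectory crosses an annulus of size $R$ is exponentially small in $R$. In higher dimensions, with integrable decay, we show that a tracer has zero asymptotic velocity, and that it is almost surely trapped when the fluctuation is weak compared with a constant current. Finally, we deduce that the planar transport equation homogenizes with effective velocity zero, uniformly in time.
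\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A frozen Gaussian velocity field is one of the basic models of turbulent transport; it appears already in the simulations of Kraichnan \cite{Kr70}. A passive tracer in such a field moves according to
\begin{equation}\label{ode}
\dot X_t=V(X_t),\qquad V(x)=v(x)+U(x),
\end{equation}
where $v$ is a deterministic current and $U$ is a centered stationary Gaussian field. We are interested in compressible fields. They arise, for instance, when the tracer floats on the surface of a fluid, since the surface velocity usually has a small nonzero divergence; see Koshel et al.\ \cite{KSRBK19}.

The incompressible case has a large literature, for which we refer to Isichenko \cite{Is92} and to Avellaneda, Elliott and Apelian \cite{AEA93}. Less is known for compressible fields. Kesten and Papanicolaou \cite{KP79} considered mixing fields $v+\ve U$ with a constant $v\ne0$. They proved that on the time scale $\ve^{-2}$ the tracer travels with the current and diffuses around it. Komorowski and Krupa \cite{KK04} obtained a law of large numbers, in the presence of molecular diffusion, under the assumption $|v|>\|U\|_\infty$. Vergassola and Avellaneda \cite{VA97} used multiscale expansions to show that trapping depletes diffusion in steady potential flows. Mixing alone does not settle the long time behavior of (\ref{ode}): Bakhtin and Li \cite{BL19} constructed a strongly mixing smooth planar field whose trajectories have no asymptotic direction.

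A Gaussian field is unbounded, so it cancels the current at some places and can form sinks there. As far as we know, the long time behavior of (\ref{ode}) in this situation has remained open. The question we address is the following: can a compressible Gaussian flow carry anything to infinity?

If $U$ is divergence-free and $v$ is a nonzero constant, the answer is yes. When the compressibility is weak, sinks are rare and occupy a tiny fraction of space. One might therefore expect at least some exceptional trajectories to find a way between them. We show that in the plane there are no such trajectories, and that the set of all trajectories is subcritical in the sense of percolation theory (Theorem \ref{thm-plane}). In dimension $d\ge3$ we prove that there is no ballistic transport (Theorem \ref{thm-speed}), and that the tracer of Kesten and Papanicolaou is eventually trapped (Theorem \ref{thm-weak}). Our nondegeneracy condition allows smooth fields but not real analytic ones; see Remark \ref{rem-limits}.

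We create sinks by adding an inward pointing vector field from the reproducing kernel Hilbert space (RKHS) of $U$. Such fields were used by Baxendale and Dimitroff \cite{BD09} to squeeze balls under isotropic Brownian flows. Lundberg \cite{Lu20} used a related construction, based on the barriers of Nazarov and Sodin \cite{NS09}, to produce limit cycles of random vector fields. Playing local changes of bounded cost against a geometric bound goes back to Burton and Keane \cite{BK89}. The new ingredient here is an induction, based on Euler's inequality for planar graphs, which controls all trajectories at once.

Section \ref{sec-flows} introduces the flows and Section \ref{sec-main} states the main results. Section \ref{sec-rkhs} shows how to insert sinks and sources, and Section \ref{sec-count} contains the planar counting theorem. The main results are proved in Section \ref{sec-pf}. Section \ref{sec-scalar} applies them to the transport of a passive scalar.

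\section{Steady Gaussian flows}\label{sec-flows}

Let $d\ge2$ and let $U$ be a centered stationary Gaussian vector field on $\R^d$ with covariance tensor
$$
b(x-y)=\E\big[U(x)U(y)^T\big]=\int_{\R^d}e^{i\langle k,x-y\rangle}F(\dd k).
$$
The spectral measure $F$ takes values in the nonnegative Hermitian matrices. We assume throughout that $b$ is $C^4$. Then $U$ has a $C^1$ version, and the supremum of $|U|+\|DU\|$ over a ball has Gaussian tails. In particular $U$ grows sublinearly. The current $v$ is any deterministic $C^1$ vector field with
$$
\|v\|_1:=\sup_x\big(|v(x)|+\|Dv(x)\|\big)<\infty .
$$
Thus (\ref{ode}) generates a flow $\{\Phi_t:t\in\R\}$. A \emph{trajectory} is a complete orbit of this flow, and an \emph{arc} is its restriction to a compact time interval.

If $v$ is constant and $\operatorname{div}U=0$, the process $V(\Phi_t(x))$ is stationary with mean $v$, see Port and Stone \cite{PS76}. By the ergodic theorem $\Phi_t(x)/t$ then converges to a random vector with mean $v$. So for $v\neq0$ the tracer escapes ballistically with positive probability.

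We will use two standard facts. The first is the Borell--TIS inequality \cite[Theorem 2.1.1]{AT07}: if $Z$ is the supremum of a bounded separable centered Gaussian process whose variances are at most $\sigma^2$, then
\begin{equation}\label{borell}
\P(Z>\E Z+t)\le e^{-t^2/2\sigma^2},\qquad t>0 .
\end{equation}
The second concerns the Gevrey class $G^s$, $s>1$; see \cite[Chapter 1]{Ro93}. It is an algebra containing the polynomials and cutoff functions. For large $p$ it contains the function equal to $\exp(-(1-|x|^2)^{-p})$ in the unit ball and to $0$ outside. Every compactly supported $\varphi\in G^s$ satisfies
\begin{equation}\label{gevrey}
|\widehat\varphi(k)|\le C\exp(-c|k|^{1/s}).
\end{equation}

Points $q\in\Z^d$ will be called \emph{cells}, and $Q_q$ is the closed unit cube centered at $q$. A set of cells is \emph{connected} if the union of its cubes is connected. The number of connected sets of $n$ cells containing a given cell grows at most exponentially in $n$. Probability spaces are taken to be complete. Events defined by the existence of an arc are projections of Borel sets and hence measurable. The constants $c,C>0$ may change from line to line.

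\section{Trapping}\label{sec-main}

We need two conditions on the covariance. Let $\beta>0$.

\vspace{2ex}
\noindent{\bf Condition (P):} For some $c>0$ and $0<a<1$,
$$
F(\dd k)\ \ge\ c\,e^{-|k|^a}\,kk^T\,\dd k .
$$

\noindent{\bf Condition $\mathbf{(D)}_\beta$:} The tensor $b$ and its derivatives of order at most two are bounded by $C(1+|x|)^{-\beta}$.

\begin{remark}
(i) Condition (P) says that $U$ has an independent gradient component $\nabla\psi$, where $\psi$ has spectral density proportional to $e^{-|k|^a}$. It puts no restriction on the size of this component.

(ii) Both conditions hold for $U=U'+\theta\nabla\psi$ with any $\theta\ne0$, where $U'$ is any field satisfying $\mathrm{(D)}_\beta$ and $\psi$ is an independent Mat\'ern field with spectral density $(1+|k|^2)^{-r}$, $2r>d+6$. Taking $U'$ divergence-free gives flows that are arbitrarily close to incompressible ones.
\end{remark}

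The first main result concerns the plane. Let $\mathcal C(x,R)$ be the event that some trajectory meets both the square $x+[-R/2,R/2]^2$ and the boundary of the square $x+[-R,R]^2$.

\begin{theo}\label{thm-plane}
Let $d=2$ and assume {\rm (P)} and $\mathrm{(D)}_\beta$ for some $\beta>0$. There are $c,C>0$ and $\alpha\in(0,1]$, with $\alpha=1$ if $\beta>2$, such that
$$
\P\big(\mathcal C(x,R)\big)\le C\exp(-cR^\alpha)\qquad\text{for all }x\in\R^2,\ R\ge1 .
$$
\end{theo}

\begin{corollary}\label{cor-plane}
Under the same assumptions, almost surely every trajectory is bounded. In fact $\bigcup_{t\in\R}\Phi_t(B)$ is bounded for every bounded set $B\subset\R^2$.
\end{corollary}

The corollary follows at once from the theorem, since almost surely $\mathcal C(0,R)$ fails for all large integers $R$. The next two results hold in every dimension and concern a tracer with a given starting point.

\begin{theo}\label{thm-speed}
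Let $d\ge2$ and assume {\rm (P)} and $\mathrm{(D)}_\beta$ with $\beta>d$. For every $x\in\R^d$, almost surely $\Phi_t(x)/t\to0$ as $t\to\infty$.
\end{theo}

\begin{theo}\label{thm-weak}
Let $d\ge2$, let $v\neq0$ be constant, and let $U$ satisfy {\rm (P)} and $\mathrm{(D)}_\beta$ with $\beta>d$. There is $\ve_0>0$ such that for $0<\ve\le\ve_0$ and every $x\in\R^d$, the trajectory of $v+\ve U$ through $x$ is almost surely bounded.
\end{theo}

\begin{remark}\label{rem-limits}
Two questions are not settled here. Condition (P) excludes real analytic fields, such as those with covariance $e^{-|x|^2}I$. Their RKHS contains no nonzero compactly supported field, and our method does not apply. Also, for $d\ge3$ and fluctuations of arbitrary strength we prove that the velocity vanishes, but not that the trajectory is bounded.
\end{remark}

\section{RKHS and the insertion of sinks}\label{sec-rkhs}

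In this section we assume only (P), and we fix $s\in(1,1/a)$. The first result shows that compactly supported gradients belong to the RKHS of $U$, and that their translates can be given independent coefficients.

\begin{propo}\label{prop-split}
Let $\varphi_1,\dots,\varphi_m\in G^s$ have compact support and let $\Lambda=\eta\Z^d$, $\eta>0$. There is $\kappa>0$ such that $U$ can be realized as
$$
U=U^\circ+\kappa\sum_{i=1}^m\sum_{z\in\Lambda}\xi^i_z\,\nabla\varphi_i(\cdot-z),
$$
where the $\xi_z^i$ are independent standard normal variables and $U^\circ$ is a $C^1$ Gaussian field independent of them.
\end{propo}

\pf Consider a functional $\ell(f)=\sum_j\langle f(x_j),w_j\rangle$ with finitely many $x_j,w_j\in\R^d$, and put $g(k)=\sum_j\langle k,w_j\rangle e^{i\langle k,x_j\rangle}$. By (P),
$$
\operatorname{Var}\ell(U)\ge c\int|g(k)|^2e^{-|k|^a}\dd k .
$$
For $\varphi$ equal to one of the $\varphi_i$ we have
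$$
\ell\big(\nabla\varphi(\cdot-z)\big)=\frac{i}{(2\pi)^d}\int g(k)\widehat\varphi(k)e^{-i\langle k,z\rangle}\dd k .
$$
Up to a constant factor, these numbers are the Fourier coefficients of the periodization of $g\widehat\varphi$ over the dual lattice $\Lambda^*$. Parseval's identity and the Cauchy--Schwarz inequality give
$$
\sum_{z\in\Lambda}\ell\big(\nabla\varphi(\cdot-z)\big)^2\le C\,\Big(\sup_k\sum_{k'\in\Lambda^*}|\widehat\varphi(k+k')|^2e^{|k+k'|^a}\Big)\int|g(k)|^2e^{-|k|^a}\dd k .
$$
The supremum is finite by (\ref{gevrey}), because $1/s>a$. Hence for small $\kappa$ the kernel
$$
b(x-y)-\kappa^2\sum_{i,z}\nabla\varphi_i(x-z)\nabla\varphi_i(y-z)^T
$$
is positive semi-definite. It is $C^4$, so it is the covariance of a $C^1$ Gaussian field $U^\circ$. \epf

The construction below depends on parameters $0<\delta\le K$ and $K'>0$, which will be chosen in Section \ref{sec-pf}. Put
$$
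\rho=\frac{\delta^2}{10^4K^2},\qquad \eta=\frac{\rho}{100d},\qquad \Lambda=\eta\Z^d .
$$
Points of $\Lambda$ are called \emph{sites}. Every point of $\R^d$ is within $\rho/100$ of a site. Let $\varphi(x)=\exp(-(1-|x|^2/\rho^2)^{-p})$ for $|x|<\rho$ and $\varphi(x)=0$ otherwise, with $p$ so large that $\varphi\in G^s$. Its gradient points towards the origin, and is nonzero for $0<|x|<\rho$. We realize the velocity field as
\begin{equation}\label{real}
V=v+U^\circ+\kappa\sum_{z\in\Lambda}\xi_z\nabla\varphi(\cdot-z).
\end{equation}
This realization does not depend on $K'$.

Let $B_z$ and $D_z$ be the closed balls centered at the site $z$ with radii $\rho$ and $\eta/3$. The balls $D_z$ are pairwise disjoint. We call $z$ a \emph{sink} if $V$ points strictly inwards everywhere on $\partial D_z$, and a \emph{source} if it points strictly outwards. A trajectory that meets the ball $D_z$ of a sink lies in its interior at all later times. For a source the same is true at all earlier times.

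A site $z$ is \emph{regular} if
$$
|\xi_z|\le K',\qquad\delta\le|V(z)|\le K,\qquad |V-V(z)|\le\tfrac1{100}|V(z)|\ \text{ on }B(z,4\rho).
$$
A point $y\in\R^d$ is \emph{tame} if $|V|+\|DV\|\le K$ on $B(y,1)$ and $|\xi_z|\le K'$ for all sites $z\in B(y,1)$. Since $K\rho\le10^{-4}\delta$, we have:
\begin{equation}\label{tame}
\begin{minipage}{0.82\textwidth}
if $y$ is tame, $|y'-y|\le1/2$ and $|V(y')|\ge2\delta$, then a site nearest to $y'$ is regular.
\end{minipage}
\end{equation}

We say that an arc $\gamma$ \emph{threads} the site $z$ if $z$ is regular, the endpoints of $\gamma$ lie outside $B_z$, the set of times at which $\gamma$ is in $B_z$ is an interval, and $\gamma$ comes within $\rho/100$ of $z$.

Near a regular site write $x-z=(u,w)$, where $u$ is the coordinate in the direction of $V(z)$. An arc along which $|V-V(z)|\le|V(z)|/100$ is the graph of a function $w(u)$ of slope at most $1/99$, traversed with $u$ increasing. We call it a \emph{straight passage} if it comes within $\rho/100$ of $z$. In that case $|w|<\rho/40$ for $|u|\le\rho$. The arc is then inside $B_z$ for $|u|\le\rho/2$, and $|x-z|$ is monotone on each of the ranges $\rho/2\le\pm u\le\rho$. Thus a straight passage meets $B_z$ in a single time interval.

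Choose $A>0$ so that $\kappa A|\nabla\varphi(x)|>2K$ for $\eta/3\le|x|\le\rho/2$. Let $\theta_z^\pm$ be the map that replaces $\xi_z$ by $\xi_z\pm A$. It changes $V$ only in the interior of $B_z$. Comparing normal densities, we see that for every event $E\subset\{|\xi_z|\le K'\}$,
\begin{equation}\label{cm}
\P(E)\le C_1\,\P(\theta_z^\pm E),\qquad C_1:=\exp(AK'+A^2/2).
\end{equation}

\begin{propo}\label{prop-trap}
Suppose that $\gamma$ threads $z$. After $\theta_z^+$ is applied, $z$ is a sink. The new trajectory from the initial point of $\gamma$ follows $\gamma$ until it enters $B_z$, and then reaches $D_z$ without leaving $B(z,2\rho)$. After $\theta_z^-$ is applied instead, $z$ is a source, and the same statement holds backwards in time from the final point of $\gamma$.
\end{propo}

\pf The part of $\gamma$ in $B_z$ is a straight passage. Hence it enters $B_z$ at a point with $-\rho\le u\le-0.99\rho$ and $|w|<\rho/40$. The added field $\kappa A\nabla\varphi(\cdot-z)$ points towards $z$. As long as $u<0$ it can only increase $\dot u$ and decrease $\frac{\dd}{\dd t}|w|$. So along the new trajectory $\dot u\ge0.99\,\delta$ and $\frac{\dd}{\dd t}|w|\le\dot u/99$. It therefore reaches $u=-\rho/4$ with $|w|<\rho/25$ throughout, and is then inside $B(z,\rho/2)$.

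On the shell $\eta/3\le|x-z|\le\rho/2$ the new radial velocity is at most $1.01K-2K<0$. Thus $z$ is a sink and the trajectory reaches $D_z$. The second assertion is the first one applied to $-V$. \epf

For the rest of the section let $X_t=\Phi_t(x)$, $t\ge0$, with $x$ fixed.

\begin{corollary}\label{cor-finite}
Almost surely only finitely many sites are threaded by initial arcs $X_{[0,t]}$, $t>0$.
\end{corollary}

\pf By Proposition \ref{prop-trap}, $\theta_z^+$ maps the event that $z$ is threaded by an initial arc into the event that $z$ is a sink and $X$ enters $D_z$. The latter events are disjoint for different $z$. By (\ref{cm}) the expected number of threaded sites is at most $C_1$. \epf

\begin{lemma}\label{lem-fresh}
Suppose that $X_t$ is tame and that $\langle V(X_t),e\rangle\ge3\delta$ for a unit vector $e$. Suppose also that $\langle X_r-X_t,e\rangle\le0$ for every $r\in[0,t]$ with $|X_r-X_t|<1$. Then an initial arc of $X$ threads a site in $B(X_t,1)$.
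\end{lemma}

\pf Put $\sigma=\delta/(1000K^2)$. During $[t,t+2\sigma]$ the tracer moves by at most $1/500$ and its velocity changes by at most $\delta/500$. So $\langle\dot X,e\rangle\ge2\delta$ during this time. Let $z$ be a site nearest to $X_{t+\sigma}$. It is regular by (\ref{tame}). Since $2\delta\sigma=20\rho$, the ball $B_z$ lies strictly between the hyperplanes orthogonal to $e$ through $X_t$ and $X_{t+2\sigma}$. Also $B_z\subset B(X_t,1)$, so $X_{[0,t]}$ misses $B_z$. On $[t,t+2\sigma]$ we have $|V(X)-V(z)|\le\delta/500+K\rho\le\delta/100$, so this arc is a straight passage. Hence $X_{[0,t+2\sigma]}$ threads $z$. \epf

\section{A counting theorem for planar flows}\label{sec-count}

In this section $d=2$. We keep the notation of Section \ref{sec-rkhs} and write $\Lambda_R=\Lambda\cap[-2R,2R]^2$. The next theorem does not use any decay of correlations.

\begin{theo}\label{thm-count}
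Let $m\ge24C_1$ be an integer. The probability that some arc threads $m$ sites of $\Lambda_R$ with mutual distances at least $1$ is at most
$$
|\Lambda_R|\,2^{-\lfloor m/(12C_1)\rfloor}.
$$
\end{theo}

\pf Call a source $z$ and a sink $z'$ \emph{joined} if some arc runs from $\partial D_z$ to $\partial D_{z'}$. A trajectory meets the disc of at most one source and of at most one sink. So such an arc is simple, it meets the discs of sources and sinks only at its endpoints, and arcs joining different pairs are disjoint. Choose one arc for each joined pair and extend it along radii to the two centers. This draws a simple graph in the plane without crossings. By Euler's inequality,
\begin{equation}\label{euler}
\text{any $n$ sites contain at most $3n$ joined pairs.}
\end{equation}

For $k\ge1$, a \emph{$k$-string} is a sequence $\mathbf z=(z_0,\dots,z_k)$ in $\Lambda_R$ with mutual distances at least $1$. We attach four events to it. In each of them the sites must be threaded in the order listed.
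\begin{itemize}
\item $E^{00}(\mathbf z)$: some arc threads $z_0,\dots,z_k$.
\item $E^{10}(\mathbf z)$: $z_0$ is a source, and some arc starting on $\partial D_{z_0}$ threads $z_1,\dots,z_k$.
\item $E^{01}(\mathbf z)$: $z_k$ is a sink, and some arc ending on $\partial D_{z_k}$ threads $z_0,\dots,z_{k-1}$.
\item $E^{11}(\mathbf z)$: $z_0$ is a source, $z_k$ is a sink, and some arc from $\partial D_{z_0}$ to $\partial D_{z_k}$ threads $z_1,\dots,z_{k-1}$.
\end{itemize}
For $i=0,1$ the map $\theta^+_{z_k}$ sends $E^{i0}(\mathbf z)$ into $E^{i1}(\mathbf z)$. Indeed, Proposition \ref{prop-trap} replaces the final part of the arc by a piece inside $B(z_k,2\rho)$. This ball is disjoint from $B(z_j,4\rho)$ for $j<k$, so the conditions at the other sites still hold. In the same way $\theta^-_{z_0}$ sends $E^{0i}(\mathbf z)$ into $E^{1i}(\mathbf z)$. Hence by (\ref{cm}),
\begin{equation}\label{compare}
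\P(E^{10}(\mathbf z)),\ \P(E^{01}(\mathbf z))\le C_1\P(E^{11}(\mathbf z)),\qquad \P(E^{00}(\mathbf z))\le C_1^2\,\P(E^{11}(\mathbf z)).
\end{equation}

Let $N_k$ be the sum of $\P(E^{11}(\mathbf z))$ over all $k$-strings. By (\ref{euler}), $N_1\le3|\Lambda_R|$. Now let $k\ge2$. Fix the field and the inner sites $z_1,\dots,z_{k-1}$, and consider the pairs $(z_0,z_k)$ for which $E^{11}(z_0,\dots,z_k)$ occurs. These pairs are joined. If $z_0$ belongs to one of them then $E^{10}(z_0,\dots,z_{k-1})$ occurs, and if $z_k$ does then $E^{01}(z_1,\dots,z_k)$ occurs. So (\ref{euler}) gives
$$
\sum_{z_0,z_k}\mathbf 1_{E^{11}(z_0,\dots,z_k)}\le3\sum_{z_0}\mathbf 1_{E^{10}(z_0,\dots,z_{k-1})}+3\sum_{z_k}\mathbf 1_{E^{01}(z_1,\dots,z_k)},
$$
where all sums are restricted to strings. Sum over the inner sites, take expectations and use (\ref{compare}). The result is
$$
N_k\le6C_1N_{k-1}.
$$
Using (\ref{compare}) once more, the expected number of $k$-strings for which $E^{00}$ occurs is at most
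$$
3C_1^2|\Lambda_R|(6C_1)^{k-1}\le|\Lambda_R|(6C_1)^{k+1}.
$$

Take $j=k+1=\lfloor m/(12C_1)\rfloor\ge2$. An arc threading $m$ sites as in the theorem produces at least $\binom mj\ge(m/j)^j\ge(12C_1)^j$ such strings. Markov's inequality completes the proof. \epf

To apply the theorem we need arcs that do not return to the sites they pass. In the plane, crossing a strip is enough.

\begin{propo}\label{prop-strip}
Let $G$ be an open strip bounded by two parallel lines. Let $\gamma$ be an arc with both endpoints on $\partial G$ and all other points in $G$. If $z$ is regular, $B(z,4\rho)\subset G$, and $\gamma$ comes within $\rho/100$ of $z$, then $\gamma$ threads $z$.
\end{propo}

\pf The segment $I=\{u=0,\ |w|\le2\rho\}$ is transversal to $V$. The endpoints of $\gamma$ lie outside $B(z,4\rho)$. So from any point of $\gamma$ in $B_z$ we can follow $\gamma$, forwards or backwards and inside $B(z,2\rho)$, to a point of $I$. If $\gamma$ meets $I$ only once, all its visits to $B_z$ therefore belong to one straight passage, and we are done.

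Suppose that $\gamma$ meets $I$ at two consecutive times $t_1<t_2$. Then $\gamma(t_1)\ne\gamma(t_2)$, since otherwise $\gamma$ would lie on a periodic orbit contained in $G$. The arc $\gamma_{[t_1,t_2]}$ and the segment between its endpoints form a Jordan curve $J\subset G$. As in the proof of the Poincar\'e--Bendixson theorem \cite[Section 7.3]{Te12}, the parts of $\gamma$ before $t_1$ and after $t_2$ lie in different components of $\R^2\setminus J$. But $G$ is convex, so it contains the bounded component. Both endpoints of $\gamma$ then lie in the unbounded component, a contradiction. \epf

\section{Proofs for Section \ref{sec-main}}\label{sec-pf}

It remains to show that a long trajectory must pass many regular sites. For a cell $q$ put
$$
M_q=\sup_{B(q,100d)}\big(|U|+\|DU\|\big),\qquad m_q=\max_{z\in\Lambda\cap B(q,100d)}|\xi_z| .
$$

\begin{lemma}\label{lem-gauss}
Assume $\mathrm{(D)}_\beta$ and let $\lambda,\Sigma>0$. There are constants $C_*$ and $C_*'$ such that, for every set $S$ of $n$ cells with
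\begin{equation}\label{schur}
\max_{q\in S}\sum_{q'\in S}(1+|q-q'|)^{-\beta}\le\Sigma ,
\end{equation}
each of the two inequalities
\begin{equation}\label{sums}
\sum_{q\in S}M_q^2\le C_*n,\qquad\sum_{q\in S}m_q^2\le C_*'n
\end{equation}
fails with probability at most $e^{-(\lambda+1)n}$. The constant $C_*$ depends only on $\lambda$, $\Sigma$ and $b$, and $C_*'$ depends only on $\lambda$, $d$ and $\eta$.
\end{lemma}

\pf The quantity $(\sum_SM_q^2)^{1/2}$ is the supremum of the Gaussian variables $\sum_Sc_q\ell_q$. Here $\sum c_q^2\le1$, and $\ell_q=\langle U(x),e\rangle+\langle DU(x)e',e''\rangle$ with $x\in B(q,100d)$ and unit vectors $e,e',e''$. By $\mathrm{(D)}_\beta$ we have $|\E\ell_q\ell_{q'}|\le C(1+|q-q'|)^{-\beta}$. So the variances are at most $C\Sigma$, by (\ref{schur}) and the Schur test. The mean of the supremum is at most $(n\E M_0^2)^{1/2}$. Now apply (\ref{borell}). For $m_q$ use $\ell_q=\pm\xi_z$; these variables are uncorrelated when $|q-q'|>200d$. \epf

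If $\beta>d$, every set satisfies (\ref{schur}) with the same $\Sigma$. Choosing $\lambda$ large and using the Borel--Cantelli lemma, we obtain constants $C_*,C_*'$ such that
\begin{equation}\label{animal}
\begin{minipage}{0.82\textwidth}
almost surely, for every cell $q_*$, all sufficiently large finite connected sets $S\ni q_*$ satisfy (\ref{sums}).
\end{minipage}
\end{equation}
In the plane we use the following substitute, which covers all $\beta>0$. The binary tree in its proof follows R\'ath \cite{Ra15}.

\begin{lemma}\label{lem-skel}
Let $d=2$ and $\beta>0$. There are $c,\lambda,\Sigma>0$ and $\alpha\in(0,1]$, with $\alpha=1$ if $\beta>2$, with the following property. For every large $R$ there are $n\ge cR^\alpha$ and a family $\mathcal S$ of at most $e^{\lambda n}$ sets of cells such that:
\begin{itemize}
\item[\rm(i)] each $S\in\mathcal S$ consists of $n$ cells with mutual distances at least $10$ and satisfies (\ref{schur});
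\item[\rm(ii)] for each curve $\Gamma\subset[-R,R]^2$ of diameter at least $R/4$ there is $S\in\mathcal S$ such that $\Gamma$ meets $Q_q$ for all $q\in S$.
\end{itemize}
\end{lemma}

\pf Suppose first that $\beta>2$. The cells whose cubes meet $\Gamma$ contain a self-avoiding path of $\lfloor R/8\rfloor$ cells in which consecutive cubes touch. There are at most $CR^28^{R/8}$ such paths. From each of them select, by a fixed rule, $n=\lfloor R/4000\rfloor$ cells with mutual distances at least $10$. Condition (\ref{schur}) is automatic.

If $\beta\le2$, choose $L\ge30$ with $L^\beta>2$, and let $J$ be the largest integer with $L^J\le R/10$. Start with one point of $\Gamma$. For $j=J,J-1,\dots,1$ in turn, replace each current point $y$ by the pair $y,y'$, where $y'\in\Gamma$ and $|y'-y|=L^j$. This is possible because $\Gamma$ is connected. Round the resulting $n=2^J$ points to the nearest cells.

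Two points whose ancestors split at stage $j$ are at distance at least $L^j-2\sum_{i=1}^{j-1}L^i$, hence at least $L^j/2$ after rounding. Each point has $2^{j-1}$ such partners. This gives (i), since $\sum_j2^jL^{-\beta j}<\infty$. Given the rounding of $y$, that of $y'$ has at most $CL^{2j}$ possible values. So the number of possible sets is at most
$$
CR^2\prod_{j=1}^J(CL^{2j})^{2^{J-j}}\le CR^2e^{Cn}.
$$
Finally $n\ge cR^\alpha$ with $\alpha=\log2/\log L$. In both cases the factor $CR^2$ is at most $e^n$ for large $R$. \epf

\noindent\textbf{Proof of Theorem \ref{thm-plane}.}
Our constants will depend on $v$ only through $\|v\|_1$. We may therefore take $x=0$, and we may assume that $R$ is large. Let $\mathcal S$, $n$ and $\lambda$ be as in Lemma \ref{lem-skel}. Write $O_q$ for the circle of radius $1$ centered at $q$. Call a cell $q$ \emph{good} if
\begin{itemize}
\item[(a)] $|V|+\|DV\|\le K$ on $B(q,200)$,
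\item[(b)] $|V|\ge2\delta$ on $O_q$,
\item[(c)] $m_q\le K'$.
\end{itemize}
We choose $K$, $\delta$ and $K'$, in this order, so that with probability at least $1-3e^{-n}$ every $S\in\mathcal S$ has at least $n/2$ good cells.

Take $K=\|v\|_1+\sqrt{6C_*}$. By Lemma \ref{lem-gauss}, with probability at least $1-e^{-n}$, condition (a) fails for at most $n/6$ cells of each $S$.

For (b), let $\chi\in G^s$ be equal to $1$ on $B(0,3/2)$ and supported in $B(0,2)$. Apply Proposition \ref{prop-split} to the functions $x_1\chi(x)$ and $x_2\chi(x)$ and the lattice $\Z^2$. It provides a constant $\kappa_1>0$ and independent standard normal vectors $\zeta_q\in\R^2$. Let $S'\subset S\in\mathcal S$, and condition on everything except $(\zeta_q)_{q\in S'}$. In a neighborhood of $O_q$, $q\in S'$, we have $V=W_q+\kappa_1\zeta_q$, where $W_q$ is fixed by the conditioning.

If (a) holds at $q$ and (b) fails, then $W_q(O_q)$ is a curve of length at most $2\pi K$, and $-\kappa_1\zeta_q$ is within $2\delta$ of it. For $\delta\le K$ this has conditional probability at most $C\delta$, with $C$ independent of $\delta$. The $\zeta_q$ are independent. So the probability that this happens for at least $n/6$ cells of some $S$ is at most
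$$
e^{\lambda n}2^n(C\delta)^{n/6}\le e^{-n},
$$
provided $\delta$ is small enough.

The two estimates above concern only the law of $V$. Now $\rho$ and $\eta$ are determined, and from here on we use the realization (\ref{real}). Take $K'=\sqrt{6C_*'}$. With probability at least $1-e^{-n}$, condition (c) fails for at most $n/6$ cells of each $S$. This completes the choice of the parameters.

Suppose that $\mathcal C(0,R)$ occurs and that every $S\in\mathcal S$ has at least $n/2$ good cells. Follow a crossing trajectory from the inner square, forwards or backwards in time, until it first meets the boundary of $[-R,R]^2$. The four sides are treated alike, so suppose that it does so on the line $x_1=R$. Let $\gamma$ be the part after the last preceding visit to the line $x_1=R/2$. Then $\gamma$ crosses the strip $G=\{R/2<x_1<R\}$ as in Proposition \ref{prop-strip}.

The arc $\gamma$ contains a curve $\Gamma\subset\{R/2+5\le x_1\le R-5\}$ of diameter at least $R/4$. Let $S$ be given by Lemma \ref{lem-skel}(ii). For each good $q\in S$ the arc $\gamma$ meets $Q_q$, and hence meets $O_q$ at some point $y$. This point is tame and $|V(y)|\ge2\delta$. By (\ref{tame}) a nearest site $z$ is regular, and $B(z,4\rho)\subset G$. By Proposition \ref{prop-strip}, $\gamma$ threads $z$. The sites obtained in this way belong to $\Lambda_R$ and have mutual distances at least $1$. Theorem \ref{thm-count} now gives
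$$
\P\big(\mathcal C(0,R)\big)\le3e^{-n}+CR^2\,2^{-\lfloor n/(24C_1)\rfloor}.
$$
Since $n\ge cR^\alpha$, the proof is complete. \epf

\noindent\textbf{Proof of Theorem \ref{thm-speed}.}
We may take $x=0$. Let $X_t=\Phi_t(0)$, and let $\tau_r\in[0,\infty]$ be the first time at which $|X_t|=r$. It is enough to show, for each integer $T\ge1$, that almost surely $\tau_R>TR$ for all large integers $R$. We will choose the parameters so that, whenever $R$ is large and $\tau_R\le TR$, an initial arc of $X$ threads a site at distance at least $R/2-1$ from the origin. By Corollary \ref{cor-finite} this can happen for only finitely many $R$.

Suppose that $\tau_R\le TR$, and let $S$ be the set of cells whose cubes meet $X_{[0,\tau_R]}$. It is connected, contains $0$, and has at least $cR$ elements. So (\ref{animal}) applies when $R$ is large. At least half of the cells $q\in S$ have $M_q\le\sqrt{2C_*}$. Before time $\tau_R$ the tracer spends time at least $(\|v\|_1+\sqrt{2C_*})^{-1}$ in each of the corresponding balls $B(q,100d)$. These balls have bounded overlap, so
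$$
|S|\le C\tau_R\le CTR .
$$

Put $\delta=1/(12T)$ and let $K\ge1+2\|v\|_1$. Call $q\in S$ \emph{bad} if $M_q>K/2$ or $m_q>K'$. By (\ref{animal}) the number of bad cells is at most
$$
CTR\,\big(4C_*/K^2+C_*'/K'^2\big).
$$
Each cube meets at most $d+2$ of the shells $\{j\le|x|\le j+1\}$, $j=0,\dots,R-1$. Choose first $K$, which determines $\eta$ and $C_*'$, and then $K'$, so large that at most $R/8$ shells meet the cube of a bad cell.

At most $R/4$ indices $j$ satisfy $\tau_{j+1}-\tau_j>4T$. So for large $R$ there is $j\ge R/2$ such that $\tau_{j+1}-\tau_j\le4T$ and the $j$-th shell meets no bad cube. The running maximum of $|X|$ increases by $1$ during $[\tau_j,\tau_{j+1}]$. Hence there is a time $t$ in this interval at which $|X_t|=\max_{r\le t}|X_r|$ and $\frac{\dd}{\dd t}|X_t|\ge1/(4T)=3\delta$. The point $X_t$ lies in the $j$-th shell and is therefore tame. Lemma \ref{lem-fresh} with $e=X_t/|X_t|$ gives the required site. \epf

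\noindent\textbf{Proof of Theorem \ref{thm-weak}.}
After a rotation and a linear time change we may assume that $v=e_1$. It is enough to treat positive times, since the same argument applies to $-V$. Take $\delta=1/4$ and $K=2$, and use the realization (\ref{real}) for $V=e_1+\ve U$. We keep $M_q$ for the unscaled field $U$, so that $C_*$ and $C_*'$ do not depend on $\ve$.

Call a cell \emph{good} if $\ve M_q\le1/100$ and $m_q\le K'$, and \emph{bad} otherwise. Put $h=10d$. A \emph{chain} is a sequence $q_0,\dots,q_n$ of distinct cells with $|q_{i+1}-q_i|\le2h$. A cell is \emph{calm} if every chain $q_0,\dots,q_n$ starting from it contains at most $(n+1)/10$ bad cells. In particular calm cells are good. A cell is \emph{safe} if all cells within distance $2h$ of it are calm. First coordinates are denoted by a superscript $1$.

\vspace{1ex}
\emph{Step 1.} Let $q$ be good, and suppose that at some time $X$ is within distance $d$ of $q$. Since $|V-e_1|\le1/100$ on $B(q,100d)$, the coordinate $X^1$ increases from then on until $X$ reaches distance $h$ from $q$, and it gains at least $8d$. At that moment $X$ lies in the cube of a cell $q'$ with $|q'-q|\le2h$ and $q'^1\ge q^1+h/2$.

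\vspace{1ex}
\emph{Step 2. If $q$ is calm and $X_\sigma\in Q_q$, then $X^1_t\ge q^1-1/2$ for all $t\ge\sigma$.}

Fix $t$ and put $q_0=q$. Given $q_i$, let $t_i$ be the last time in $[\sigma,t]$ at which $X$ is in $Q_{q_i}$. If $X$ reaches distance $h$ from $q_i$ during $[t_i,t]$, let $q_{i+1}$ be a cell whose cube contains the first such point. Otherwise stop and put $n=i$. The times $t_i$ are strictly increasing, so the cells are distinct and form a chain.

By Step 1, a step from a good cell raises the first coordinate by at least $h/2$. Any step lowers it by at most $2h$. If $n\le8$, all cells of the chain are good, and $X^1_t\ge q_n^1-1/2\ge q^1-1/2$. If $n\ge9$, at most $n/9$ of them are bad. Then
$$
q_n^1-q^1\ge\frac{8n}9\cdot\frac h2-\frac n9\cdot2h\ge2h ,
$$
and the claim follows because $|X_t-q_n|\le h$.

\vspace{1ex}
\emph{Step 3. Almost surely $X$ meets the cubes of only finitely many safe cells.}

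Let $X_t\in Q_q$ with $q$ safe. Then $X_t$ is tame and $\langle V(X_t),e_1\rangle\ge3\delta$. Suppose that $r<t$ and $|X_r-X_t|<1$, so that $|X_r-q|\le d$. By Step 1, $X^1$ increases from time $r$ until a time $\sigma$ at which $X$ is in the cube of a calm cell $q'$ with $q'^1\ge q^1+h/2$. By Step 2, $X^1>q^1+1/2$ from time $\sigma$ on. Hence $t<\sigma$ and $X_r^1\le X_t^1$. Thus Lemma \ref{lem-fresh} applies with $e=e_1$, and the claim follows from Corollary \ref{cor-finite}.

\vspace{1ex}
\emph{Step 4.} Suppose that $X$ is unbounded. By Step 3 there is a cell $q_*$ from which paths of unsafe cells, with consecutive cubes touching, reach arbitrarily large distances $R$. Fix such a path. For each cell $q$ on it there is a chain of $n_q+1$ cells which starts within $2h$ of $q$ and contains more than $(n_q+1)/10$ bad cells. This chain lies in the closed ball with center $q$ and radius $r_q=2h(n_q+1)$.

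By the Vitali covering lemma we can select disjoint balls among these whose concentric fourfold enlargements cover the cubes of the path. From the selected balls take a sequence of distinct ones such that consecutive enlargements intersect, the first enlargement contains $q_*$, and the last contains the other end of the path. Let $Y$ be the sum of their radii, so that $Y\ge R/8$.

Join $q_*$ and the successive centers by shortest paths of cells. Join each center to its chain, and fill in the steps of the chains. The result is a connected set containing $q_*$ with at most $C(d)Y$ cells. Since the balls are disjoint, at least $Y/(20h)$ of these cells are bad. We have thus found arbitrarily large connected sets containing $q_*$ in which the proportion of bad cells is at least some $c(d)>0$.

On the other hand, by (\ref{animal}) this proportion is at most $10^4\ve^2C_*+C_*'/K'^2$ for all large such sets. Choosing $\ve_0$ small and $K'$ large gives a contradiction. \epf

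\section{Transport of a passive scalar}\label{sec-scalar}

Theorem \ref{thm-plane} also bounds the size of the largest trajectory in a large region, and so of the largest limit cycle or separatrix.

\begin{propo}\label{prop-log}
Under the assumptions of Theorem \ref{thm-plane} there is a constant $C$ such that almost surely, for all large $R$, every trajectory that meets $B(0,R)$ has diameter at most $C(\log R)^{1/\alpha}$.
\end{propo}

\pf It is enough to consider integers $R$. Put $\ell=(C'\log R)^{1/\alpha}$. The probability that $\mathcal C(x,\ell)$ occurs for some $x\in\Z^2\cap B(0,R+1)$ is at most $CR^{2-cC'}$. This is summable in $R$ when $C'$ is large. If none of these events occurs, every trajectory that meets $B(0,R)$ stays in a square of side $2\ell$. \epf

Now consider a scalar carried by the rescaled field,
$$
\partial_t\vartheta^\ve+\langle V(x/\ve),\nabla\vartheta^\ve\rangle=0,\qquad\vartheta^\ve(0,x)=\vartheta_0(x).
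$$
If $v$ is constant, averaging the coefficient suggests that the initial profile is translated with velocity $v$. In fact it does not move at all.

\begin{corollary}
Under the assumptions of Theorem \ref{thm-plane}, almost surely, for every Lipschitz function $\vartheta_0$ and every $L>0$,
$$
\sup_{t\in\R}\ \sup_{|x|\le L}\big|\vartheta^\ve(t,x)-\vartheta_0(x)\big|=O\big(\ve\,|\log\ve|^{1/\alpha}\big)\qquad\text{as }\ve\to0 .
$$
\end{corollary}

\pf The solution is $\vartheta^\ve(t,x)=\vartheta_0\big(\ve\,\Phi_{-t/\ve}(x/\ve)\big)$. Apply Proposition \ref{prop-log} with $R=1+L/\ve$. \epf

\begin{thebibliography}{99}

\bibitem{AT07}
R.~J. Adler and J.~E. Taylor.
\newblock {\em Random Fields and Geometry}.
\newblock Springer, New York, 2007.

\bibitem{AEA93}
M.~Avellaneda, F.~Elliott, and C.~Apelian.
\newblock Trapping, percolation, and anomalous diffusion of particles in a two-dimensional random field.
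\newblock {\em J. Stat. Phys.}, 72:1227--1304, 1993.

\bibitem{BL19}
Y.~Bakhtin and L.~Li.
\newblock Strongly mixing smooth planar vector field without asymptotic directions.
\newblock arXiv:1903.02733, 2019.

\bibitem{BD09}
P.~Baxendale and G.~Dimitroff.
\newblock Uniform shrinking and expansion under isotropic Brownian flows.
\newblock {\em J. Theoret. Probab.}, 22:620--639, 2009.

\bibitem{BK89}
R.~M. Burton and M.~Keane.
\newblock Density and uniqueness in percolation.
\newblock {\em Comm. Math. Phys.}, 121:501--505, 1989.

\bibitem{Is92}
M.~B. Isichenko.
\newblock Percolation, statistical topography, and transport in random media.
\newblock {\em Rev. Mod. Phys.}, 64:961--1043, 1992.

\bibitem{KP79}
H.~Kesten and G.~C. Papanicolaou.
\newblock A limit theorem for turbulent diffusion.
\newblock {\em Comm. Math. Phys.}, 65:97--128, 1979.

\bibitem{KK04}
T.~Komorowski and G.~Krupa.
\newblock On stationarity of Lagrangian observations of passive tracer velocity in a compressible environment.
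\newblock {\em Ann. Appl. Probab.}, 14(4):1666--1697, 2004.

\bibitem{KSRBK19}
K.~V. Koshel, D.~V. Stepanov, E.~A. Ryzhov, P.~Berloff, and V.~I. Klyatskin.
\newblock Clustering of floating tracers in weakly divergent velocity fields.
\newblock {\em Phys. Rev. E}, 100:063108, 2019.

\bibitem{Kr70}
R.~H. Kraichnan.
\newblock Diffusion by a random velocity field.
\newblock {\em Phys. Fluids}, 13:22--31, 1970.

\bibitem{Lu20}
E.~Lundberg.
\newblock Limit cycle enumeration in random vector fields.
\newblock arXiv:2007.00724, 2020.

\bibitem{NS09}
F.~Nazarov and M.~Sodin.
\newblock On the number of nodal domains of random spherical harmonics.
\newblock {\em Amer. J. Math.}, 131:1337--1357, 2009.

\bibitem{PS76}
S.~C. Port and C.~J. Stone.
\newblock Random measures and their application to motion in an incompressible fluid.
\newblock {\em J. Appl. Probab.}, 13:498--506, 1976.

\bibitem{Ra15}
B.~R\'ath.
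\newblock A short proof of the phase transition for the vacant set of random interlacements.
\newblock {\em Electron. Commun. Probab.}, 20, no.~3, 2015.

\bibitem{Ro93}
L.~Rodino.
\newblock {\em Linear Partial Differential Operators in Gevrey Spaces}.
\newblock World Scientific, Singapore, 1993.

\bibitem{Te12}
G.~Teschl.
\newblock {\em Ordinary Differential Equations and Dynamical Systems}.
\newblock American Mathematical Society, Providence, RI, 2012.

\bibitem{VA97}
M.~Vergassola and M.~Avellaneda.
\newblock Scalar transport in compressible flow.
\newblock {\em Physica D}, 106:148--166, 1997.

\end{thebibliography}

\end{document}
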